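# Explicit maximum $h$-scattered subspaces above a threshold independent of the field

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $h$-scattered $\mathbb F_q$-subspace of $V(r,q^n)$ has dimension at most $rn/(h+1)$. We construct subspaces attaining this bound, for all $q$ and all $n\ge h+2$, whenever $(h+1)\mid rn$ and $r\ge h(h+1)^3$. The best previous general result, due to Giannoni and Neri, is probabilistic, and its threshold grows linearly with $n$. For $h=2$ we attain the bound for every admissible $r\neq4,5$. The constructions use matrices of skew polynomials over a subfield of $\mathbb F_{q^n}$.

## 1. Introduction

Throughout, $q$ is a prime power, $1\le h\le n-2$ and $r\ge h+1$. An $\mathbb F_q$-subspace $U$ of $V(r,q^n)$ is *$h$-scattered* if it spans $V(r,q^n)$ and meets every $h$-dimensional $\mathbb F_{q^n}$-subspace in $\mathbb F_q$-dimension at most $h$. By [7, Theorem 2.3], $\dim_{\mathbb F_q}U\le rn/(h+1)$. We call $U$ *maximum* if equality holds, and we call $r$ *admissible* if $(h+1)\mid rn$. Put
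$$k=h+1,\qquad g=\gcd(n,k),\qquad k=g\ell,\qquad n=g\nu .$$
Then $r$ is admissible exactly when $\ell\mid r$. The main open problem is whether maximum $h$-scattered subspaces exist for every admissible $r$.

### Known results

* If $k\mid r$, direct sums of Gabidulin subspaces are examples (Csajbók, Marino, Polverino and Zullo [7]). Bartoli, Giannoni and Marino [3] gave a further family, also with $k\mid r$.
* The case $h=1$ is solved [1, 4, 5, 6], and $h=n-3$ follows by duality [7].
* Bartoli, Ghiandoni, Giannoni, Marino and Neri [2] solved the case $(n,h)=(6,2)$.
* Giannoni and Neri [9, Theorem 1.1] proved, by a probabilistic argument, existence for all admissible $r$ with
$$r/\ell>h(n-h-2). \tag{1}$$

For fixed $h\ge2$, the range of $r$ not covered by (1) grows without bound as $n$ grows. For example, when $h=2$ and $3\mid n$, condition (1) reads $r\ge 2n-7$.

### New results

Our main theorem removes the dependence on $n$.

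**Theorem A.** *For all $q$ and $n$, a maximum $h$-scattered subspace of $V(r,q^n)$ exists for every admissible $r\ge(1-1/g)(h+1)^4$. In particular, one exists for every admissible*
$$r\ge h(h+1)^3 .$$

**Theorem B.** *For all $q$ and all $n\ge4$, a maximum $2$-scattered subspace of $V(r,q^n)$ exists for every admissible $r\notin\{4,5\}$.*

**Theorem C.** *For all $q$ and $n$, a maximum $h$-scattered subspace of $V(r,q^n)$ exists for every admissible $r$ with*
$$r/\ell>(1-1/g)(h+1)(n-h-1).$$

All the subspaces are given by formulas. The only counting argument selects one scalar in Theorem B, and it is needed only for $q=2$.

The threshold of Theorem A is smaller than that of (1) whenever $n>k^3+k$. Theorem C is useful for smaller $n$. Its right-hand side is less than that of (1) by $g(\ell(\nu-\ell)-\nu)+1$, which is positive whenever neither $h+1$ nor $n-h-1$ divides $n$. For $(n,h)=(10,3)$, for instance, it adds the dimensions $r=26,30$.

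We do not solve the existence problem completely. However, for each $h$ only finitely many dimensions $r$ now remain undecided, over all $q$ and $n$ together. For $h=2$ these are $r=4,5$, with $3\mid n$ and $n\ge9$.

### Method and credit

Our subspaces in Theorems A and B have the form $\{\sum_i m_i\otimes T^iu\}$, where $T$ is an irreducible semilinear map. Scatteredness becomes the injectivity of certain $k\times k$ matrices of skew polynomials in $T$. The size and degree of these matrices do not depend on $n$.

Auxiliary fields were used for this problem in [2, 9]. A degree argument like Lemma 2 appears in [2] for $(n,h)=(6,2)$. Irreducible skew polynomials were used by Sheekey [11] to construct square MRD codes. The vectors interpolated in Lemma 8 come from the linearized Reed–Solomon codes of Martínez-Peñas [10].

## 2. Splitting maps

Write $K=\mathbb F_q$ and $L=\mathbb F_{q^n}$. All fields lie in a fixed algebraic closure, and $\sigma(x)=x^q$.

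We use *Moore's criterion*: elements $a_1,\dots,a_e$ are $K$-independent if and only if the matrix $(\sigma^i(a_j))$ is invertible, where $i$ runs over any $e$ consecutive integers. We also use it with other finite fields in place of $K$.

Let $V$ be an $r$-dimensional $L$-space and let $S$ be a $K$-space of dimension $rn/k$. We call a $K$-linear map $\mu:S\to V$ a *splitting map of rank $r$* if, for all $K$-independent $a_1,\dots,a_k\in L$,
$$\sum_{j=1}^k a_j\mu(u_j)=0\quad\Longrightarrow\quad u_1=\dots=u_k=0. \tag{2}$$

**Lemma 1.**

(a) *The image of a splitting map is a maximum $h$-scattered subspace.*

(b) *The map $L\to L^k$, $u\mapsto(u,u^q,\dots,u^{q^h})$, is a splitting map of rank $k$.*

(c) *If there is a splitting map of rank $r$, then there is one of rank $r+k$.*

*Proof.* (a) By (2), the map $S^k\to V$, $(u_j)\mapsto\sum a_j\mu(u_j)$, is injective. Both sides have $K$-dimension $rn$, so it is bijective. Hence $U=\mu(S)$ has dimension $rn/k$ and spans $V$.

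Suppose that an $h$-dimensional $L$-subspace contains $K$-independent vectors $v_1,\dots,v_k\in U$. Then $\sum b_iv_i=0$ for some $b_i\in L$, not all zero. Choose $K$-independent $a_1,\dots,a_k\in L$ whose span contains all the $b_i$, and write $b_i=\sum_jc_{ij}a_j$ with $c_{ij}\in K$. Then $\sum_ja_j\sum_ic_{ij}v_i=0$. By (2), $\sum_ic_{ij}v_i=0$ for each $j$. So all $c_{ij}$ vanish, a contradiction.

(b) If $\sum_ja_j\sigma^i(u_j)=0$ for $0\le i<k$, then $\sum_j\sigma^{-i}(a_j)u_j=0$ for $0\le i<k$. Apply Moore's criterion.

(c) A direct sum of splitting maps is a splitting map. Use (b). ∎

In particular, splitting maps exist whenever $k\mid r$.

Let $E$ be a subfield of $L$. For a polynomial $p(Y)=\sum_tw_tY^t$ with $w_t\in L^\ell$, and for $z$ algebraic over $E$, put
$$p[z]=\sum_tw_t\otimes z^t\in L^\ell\otimes_EE(z).$$
Ordinary evaluation at $z\in L$ is written $p(z)$.

**Lemma 2.** *Let $e=\dim_EL^\ell$ and $p_1,\dots,p_e\in L^\ell[Y]$. Suppose that the $p_i[\theta]$ are independent over $E(\theta)$ for some $\theta$. If $[E(\eta):E]>\sum_i\deg p_i$, then the $p_i[\eta]$ form a basis of $L^\ell\otimes_EE(\eta)$ over $E(\eta)$.*

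*Proof.* Expand the $p_i$ in an $E$-basis of $L^\ell$. Their determinant $\Delta\in E[Y]$ has degree at most $\sum\deg p_i$. It is nonzero because $\Delta(\theta)\ne0$. Hence $\Delta(\eta)\neq0$. ∎

## 3. Proof of Theorem C

Put $s=r/\ell$. The hypothesis says that $s>k(\nu-\ell)(g-1)$. Write $G=\mathbb F_{q^g}=K(\theta)$ and $F=\mathbb F_{q^s}=K(\eta)$, and let $u_1,\dots,u_\nu$ be a $G$-basis of $L$.

For $0\le x<g$, consider the $\ell\times\nu$ matrix
$$P_x=\bigl(u_j^{\,q^{cg+x}}\bigr)_{0\le c<\ell,\ 1\le j\le\nu}.$$
By Moore's criterion over $G$, its first $\ell$ columns form an invertible matrix $B_x$. By Lagrange interpolation there is a matrix $M(Y)$ over $L[Y]$, with entries of degree less than $g$, such that
$$M(\theta^{q^x})=B_x^{-1}P_x\qquad(0\le x<g).$$
Let $M_1,\dots,M_\nu$ be its columns. The first $\ell$ of them are constant. Define
$$\mu:F^\nu\to L^\ell\otimes_KF,\qquad (z_1,\dots,z_\nu)\mapsto\sum_jM_j[\eta]\,z_j .$$
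The target has $L$-dimension $r$, and the domain has $K$-dimension $\nu s=rn/k$.

Let $a_1,\dots,a_k\in L$ be $K$-independent. Condition (2) says that the $k\nu=n\ell$ vectors $(a_iM_j)[\eta]$ are $F$-independent. The degrees of the $a_iM_j$ sum to at most $k(\nu-\ell)(g-1)<s$. By Lemma 2 with $E=K$, it suffices to show that the $(a_iM_j)[\theta]$ are $G$-independent.

Suppose that $\sum_{i,j}(a_iM_j)[\theta]\,z_{ij}=0$ with $z_{ij}\in G$. Apply the map $w\otimes z\mapsto z^{q^x}B_xw$ and take coordinate $c$. Since $z_{ij}^{q^g}=z_{ij}$, we obtain
$$\sum_ia_i\Bigl(\sum_jz_{ij}u_j\Bigr)^{q^{cg+x}}=0\qquad(0\le c<\ell,\ 0\le x<g).$$
The integers $cg+x$ run over $0,\dots,h$. By Lemma 1(b), $\sum_jz_{ij}u_j=0$ for each $i$, so all $z_{ij}$ vanish. Thus $\mu$ is a splitting map, and Lemma 1(a) applies. ∎

## 4. Matrices of skew polynomials

Let $F$ be a finite extension of $K$. Let $R=F[T;\sigma]$ be the ring of polynomials $\sum c_iT^i$ over $F$ with the rule $Tc=\sigma(c)T$. It lies in the Laurent ring $R^\pm=F[T,T^{-1};\sigma]$, which is a domain.

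Call a $k\times k$ matrix $A$ over $R^\pm$ *regular* if $\lambda A\ne0$ for every nonzero row vector $\lambda$ over $R^\pm$. Regularity is unchanged when $A$ is multiplied on either side by an invertible matrix.

**Lemma 3.** *Write each column of $A$ as $\sum_iv_iT^i$ with $v_i\in F^k$. If the lowest nonzero coefficients of the $k$ columns form a basis of $F^k$, then $A$ is regular. The same holds for the highest nonzero coefficients.*

*Proof.* Multiply the columns on the right by suitable powers of $T$. We may then assume that $A=B+(\text{positive powers of }T)$ with $B\in\mathrm{GL}_k(F)$. If $\lambda$ has lowest term $\lambda_eT^e$, then the coefficient of $T^e$ in $\lambda A$ is $\lambda_e\sigma^e(B)\neq0$. The second statement is symmetric. ∎

A left $R$-module is an $F$-space with a $\sigma$-semilinear operator $T$. The next lemma is classical.

**Lemma 4.** *For every $d\ge1$ there is a simple left $R$-module of $F$-dimension $d$ on which $T$ is bijective.*

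*Proof.* Let $e=[F:K]$ and write $\mathbb F_{q^d}=K(z)$ with $z\neq0$. Put $S=F\otimes_KK(z)$ and $\varphi=\sigma\otimes1$. The algebra $S$ is a product of finite extensions of $K(z)$, so its norm to $K(z)$ is surjective. Hence there is a unit $\gamma\in S$ with
$$\gamma\,\varphi(\gamma)\cdots\varphi^{e-1}(\gamma)=1\otimes z .$$
Define $Tu=\gamma\varphi(u)$. Then $T^e$ is multiplication by $1\otimes z$, so $T$ is bijective and every submodule is a $\varphi$-stable ideal of $S$. The idempotent generating such an ideal is fixed by $\varphi$. It therefore lies in the field $1\otimes K(z)$, and so equals $0$ or $1$. ∎

**Lemma 5.** *Let $A$ be regular, and suppose that row $i$ involves only the powers $T^{e_i},\dots,T^{e_i+d_i}$. Let $S$ be a finite left $R$-module on which $T$ is bijective. If $S$ has no nonzero submodule of $F$-dimension at most $\sum_id_i$, then $A$ acts injectively on $S^k$.*

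*Proof.* Multiplying row $i$ on the left by $T^{-e_i}$, we may assume that every $e_i$ is $0$. Suppose $Au=0$, and put $S'=\sum_jRu_j$.

Let $R_{<t}$ be the left $F$-space of polynomials of degree less than $t$. For large $t$, the $F$-linear map
$$(R_{<t})^k\to S',\qquad (\rho_j)\mapsto\sum_j\rho_ju_j,$$
is surjective. Its kernel contains every $\lambda A$ with $\lambda_i\in R_{<t-d_i}$ for all $i$. By regularity, these vectors form a space of dimension $kt-\sum d_i$. Hence $\dim_FS'\le\sum d_i$, and so $S'=0$. ∎

**Remark.** Lemma 5 already contains the main theorem of [3]. Take $F=L$, $S=L^m$ and
$$\mu(u)=(u,Tu,\dots,T^{h-1}u,\ T^hu+T^{h+1}u).$$
The matrix expressing (2) has rows $(a_jT^i)_j$ for $0\le i<h$ and last row $(a_j(T^h+T^{h+1}))_j$. After row $i$ is multiplied on the left by $T^{-i}$, the constant term is a Moore matrix. So the matrix is regular, with $\sum d_i=1$. Thus $\mu$ is a splitting map for *every* bijective $\sigma$-semilinear $T$ without an invariant line.

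Up to $\mathrm{GL}$-equivalence, the family of [3, Theorem 2.1] is the case $(Tu)_i=\alpha_{i+1}u_{i+1}^q$, with indices modulo $m$. An invariant line would make $\alpha_2\alpha_3^q\cdots\alpha_m^{q^{m-2}}\alpha_1^{q^{m-1}}$ a $(1+q+\dots+q^{m-1})$-th power, which is exactly what [3] excludes.

## 5. The main construction

From now on, $E=\mathbb F_{q^\nu}$ and $Q=q^\nu$, so that $[L:E]=g$. Let $F$ be an extension of $E$ of degree $f$, and put
$$W=L^\ell\otimes_EF .$$
This is an $F$-space of dimension $k$, on which $L$ acts through the first factor. The two resulting actions of $E$ agree. We identify $W$ with $F^k$ by choosing a basis.

Fix $m_0,\dots,m_h\in W$. For $\mathbf a=(a_1,\dots,a_k)\in L^k$, let $A(\mathbf a)$ be the $k\times k$ matrix over $R=F[T;\sigma]$ whose $j$-th column is $\sum_{i=0}^h(a_jm_i)T^i$.

**Proposition 6.** *Suppose that $A(\mathbf a)$ is regular for every $K$-independent $\mathbf a$. Let $S$ be a module from Lemma 4 with $d>kh$. Then*
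$$\mu:S\to W\otimes_FS,\qquad \mu(u)=\sum_{i=0}^hm_i\otimes T^iu,$$
*is a splitting map of rank $\ell fd$.*

*Proof.* The target has $L$-dimension $r=\ell fd$, and $\dim_KS=\nu fd=rn/k$. Under the identification $W\otimes_FS=S^k$, the vector $\sum_ja_j\mu(u_j)$ equals $A(\mathbf a)u$. Apply Lemma 5 with every $d_i$ equal to $h$. ∎

It remains to choose the $m_i$. For $c\in E^k$ and $i\in\mathbb Z$, put
$$y_i(c)=\sum_ja_j\sigma^i(c_j)\in L .$$
The map $y_i:E^k\to L$ is $\sigma^i$-semilinear over $E$, and
$$A(\mathbf a)\,c=\sum_{i=0}^hy_i(c)\,m_i\,T^i. \tag{3}$$

**Lemma 7.** *Let $\mathbf a$ be $K$-independent, and put $H=\langle a_1,\dots,a_k\rangle_E$. There are subsets $B_0,\dots,B_h$ of $H$, each $E$-independent, with $\sum|B_i|=k$ and with the following property. If the vectors $bm_i$ $(0\le i\le h,\ b\in B_i)$ form an $F$-basis of $W$, then $A(\mathbf a)$ is regular.*

*Proof.* Consider the $E$-subspaces
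$$Z_i=\{c\in E^k: y_0(c)=\dots=y_{i-1}(c)=0\}.$$
Here $Z_0=E^k$, and $Z_k=0$ by Lemma 1(b). Let $C_i\subset Z_i$ lift a basis of $Z_i/Z_{i+1}$, and put $B_i=y_i(C_i)$. The map $y_i$ induces an injective semilinear map on $Z_i/Z_{i+1}$, so $B_i$ is $E$-independent and $|B_i|=|C_i|$.

The vectors of all the $C_i$ together are the columns of a matrix $C\in\mathrm{GL}_k(E)$. By (3), the column of $A(\mathbf a)C$ belonging to $c\in C_i$ is $y_i(c)m_iT^i$ plus higher terms. Apply Lemma 3. ∎

The condition in Lemma 7 involves only the extension $L/E$, whose degree $g$ is at most $k$. This is why the final threshold does not depend on $n$.

**Lemma 8.** *Suppose that $Q>k$ and $f>k(g-1)$. There are $m_0,\dots,m_h\in W$ such that, for all $E$-independent sets $B_0,\dots,B_h\subset L$ with $\sum|B_i|=k$, the vectors $bm_i$ $(b\in B_i)$ form an $F$-basis of $W$.*

*Proof.* Let $\theta$ generate $L^*$, write $F=E(\eta)$, and let $\tau(z)=z^Q$. The elements $\tau^{-x}(\theta)$, $0\le x<g$, are distinct. So Lagrange interpolation gives polynomials $p_{i,c}\in L[Y]$ of degree less than $g$, for $0\le i\le h$ and $0\le c<\ell$, such that
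$$\tau^x\bigl(p_{i,c}(\tau^{-x}\theta)\bigr)=\theta^{\,i(Q^{cg+x}-1)/(Q-1)}\qquad(0\le x<g). \tag{4}$$
Put $p_i=(p_{i,0},\dots,p_{i,\ell-1})$ and $m_i=p_i[\eta]$.

The degrees of the $k$ polynomials $bp_i$ sum to at most $k(g-1)<f$. By Lemma 2, it suffices to show that the vectors $(bp_i)[\theta]\in L^\ell\otimes_EL$ are independent over the second factor $L=E(\theta)$.

Consider the map
$$\iota:L^\ell\otimes_EL\to L^k,\qquad \iota(w\otimes z)_{cg+x}=\tau^x(w_c)\,z,$$
which is linear over the second factor. Choose $\xi$ in the algebraic closure with $\xi^{Q-1}=\theta$. By (4), and since $\tau^g(b)=b$,
$$\iota\bigl((bp_i)[\theta]\bigr)=\Bigl(b^{Q^j}\theta^{\,i(Q^j-1)/(Q-1)}\Bigr)_{0\le j<k}=\xi^{-i}\Bigl((b\xi^i)^{Q^j}\Bigr)_{0\le j<k}.$$
By Moore's criterion over $E$, it now suffices to show that the $k$ elements $b\xi^i$ are $E$-independent.

For fixed $i$ they are independent by hypothesis. Moreover, $b\xi^i$ is an eigenvector of the $E$-linear map $\tau^g$ with eigenvalue $\mathrm N_{L/E}(\theta)^i$. These eigenvalues are distinct for $0\le i<k$, because $\mathrm N_{L/E}(\theta)$ has order $Q-1\ge k$. This proves the independence. ∎

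### Proof of Theorem A

The hypothesis is $r\ge(k-\ell)k^3$. By Lemma 1 we may assume that $k\nmid r$. Then $g\ge2$ and $r\equiv\ell j\pmod k$ for some $j$ with $1\le j\le g-1$.

Suppose first that $Q\le k$. Then $\nu<k$, so
$$\ell k(\nu-\ell)(g-1)<(k-\ell)k^2\le r,$$
and Theorem C applies.

Now suppose that $Q>k$. Take
$$f=k(g-1)+j,\qquad d=k^2-k+1 .$$
Lemmas 7 and 8 and Proposition 6 give a splitting map of rank $r_0=\ell fd$. Since $fd\equiv j\pmod g$, we have $r_0\equiv r\pmod k$. Also
$$r_0\le\ell(g-1)(k+1)(k^2-k+1)=(k-\ell)(k^3+1)<r+k .$$
Hence $r-r_0$ is a nonnegative multiple of $k$, and Lemma 1 gives the required subspace. The last assertion of the theorem follows from $k-\ell\le h$. ∎

## 6. Proof of Theorem B

By Lemma 1 we may assume that $3\nmid r$. Then $3\mid n$ and $r\ge7$. We use Section 5 with $k=g=3$, $\ell=1$ and $F=E$, so that $W=L$ is a cubic extension of $E$. By Proposition 6 with $d=r$, it suffices to find $m_0,m_1,m_2\in L$ such that $A(\mathbf a)$ is regular for every $K$-independent $\mathbf a$. In this section we write $x'=\sigma^{-1}(x)$.

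### The choice of the $m_i$

Take $\omega\in L\setminus E$, with minimal polynomial $P$ over $E$. Put $\pi_0=P(0)$ and $\pi_1=-P(1)$. Both are nonzero. Choose $\varepsilon\in E^*$ such that
$$\varepsilon^2(t+t^q)^{q+1}\ne\pi_0\pi_1'\,t^{q^2+1}\qquad\text{for all }t\in E^*\text{ with }\mathrm{Tr}_{E/K}(t)=0. \tag{5}$$
Such an $\varepsilon$ exists. Indeed, the condition depends only on the class $tK^*$, and there are $(Q/q-1)/(q-1)$ such classes. The right-hand side is nonzero, so each class excludes at most $\gcd(2,q-1)\le q-1$ values of $\varepsilon$. In total at most $Q/q-1<Q-1$ values are excluded.

Set
$$m_0=\frac{\varepsilon}{\omega},\qquad m_1=1,\qquad m_2=\frac1{\omega-1}.$$
Multiplying by $\omega(\omega-1)$ shows that these form an $E$-basis of $L$. For some $\kappa\in E$ we have
$$P(X)=X(X-1)(X-\kappa)-\pi_1X-\pi_0(X-1).$$
Therefore
$$\omega m_0=\varepsilon m_1,\qquad \omega m_1=\pi_0\varepsilon^{-1}m_0+\kappa m_1+\pi_1m_2,\qquad \omega m_2=m_1+m_2. \tag{6}$$

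Suppose, for a contradiction, that $\mathbf a$ is $K$-independent and $A=A(\mathbf a)$ is not regular. Put $H=\langle a_1,a_2,a_3\rangle_E$.

### Step 1: $\dim_EH=2$

If $\dim_EH=3$, the constant coefficients $a_jm_0$ form a basis, so $A$ is regular by Lemma 3.

If $\dim_EH=1$, each set $B_i$ of Lemma 7 consists of exactly one element $b_i\in a_1E^*$. The $b_im_i$ then form a basis, so $A$ is again regular.

### Step 2: reduction to $\mathbf a=(1,z,\alpha+\beta\omega)$

The kernel of $y_0:E^3\to H$ is a line $Ec$. After permuting the $a_j$ and scaling $c$, we may assume $c_3=1$. Then $a_1,a_2$ is a basis of $H$. Write $y_i=y_i(c)\in H$.

Both $y_1$ and $y_{-1}$ are nonzero. Otherwise $\sigma(c)$ or $\sigma^{-1}(c)$ would lie in $Ec$, and hence would equal $c$. This would give $c\in K^3$, contradicting the $K$-independence of $\mathbf a$.

By (3),
$$Ac=y_1m_1T+y_2m_2T^2,\qquad A\,\sigma^{-2}(c)=y_{-2}m_0+y_{-1}m_1T .$$
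Either vector can replace the third column of $A$ without affecting regularity. Apply Lemma 3, with lowest coefficients in the first case and highest coefficients in the second. Since $A$ is not regular, we get
$$y_1m_1\in m_0H,\qquad y_{-1}m_1\in m_2H .$$
Hence $y_1$ and $y_{-1}$ both lie in $H\cap\omega^{-1}H$. This space has dimension at most one, because $\omega H=H$ would make $H$ an $L$-subspace.

So $y_1=ey_{-1}$ for some $e\in E$, which means that $\sigma(c)-e\sigma^{-1}(c)\in\ker y_0=Ec$. By Moore's criterion, $c_1,c_2,c_3$ are $K$-dependent.

Choose $C\in\mathrm{GL}_3(K)$ such that $C^{-1}c$ has last coordinate $0$, and replace $(\mathbf a,c)$ by $(\mathbf aC,C^{-1}c)$. This replaces $A$ by $AC$ and leaves $H$ and the $y_i$ unchanged. Now $a_2\in a_1E$.

Next divide $\mathbf a$ by $a_1$. This multiplies $A$ on the left by an element of $\mathrm{GL}_3(E)$, and it divides $H$ and the $y_i$ by $a_1$. We now have $a_1=1$, $a_2=z\in E\setminus K$ and $y_1\in E^*$. Since $\omega y_1\in H$, it follows that $H=E+E\omega$. Thus $a_3=\alpha+\beta\omega$ with $\alpha\in E$ and $\beta\in E^*$.

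### Step 3: the contradiction

Write $A$ in the basis $m_0,m_1,m_2$, using (6). Then
$$\widetilde A:=\operatorname{diag}(1,T^{-1},T^{-2})\,A=\begin{pmatrix}1&z&*+\beta\pi_0\varepsilon^{-1}T\\ 1&z'&\beta'\varepsilon'T^{-1}+*+\beta'T\\ 1&z''&\beta''\pi_1''T^{-1}+*\end{pmatrix},$$
where each $*$ is an element of $E$.

Put $t=z'-z''$. Then $t\neq0$, $\mathrm{Tr}_{E/K}(t)=0$ and $z-z'=t^q$. The rows in $E^3$ that annihilate the first two columns of $\widetilde A$ are the multiples of
$$b=\bigl(t,\ -(t+t^q),\ t^q\bigr).$$

Let $\lambda\widetilde A=0$ with $\lambda\ne0$, and write $\lambda=\sum_iT^i\lambda_i$ with $\lambda_i\in E^3$. Each $\lambda_i$ annihilates the first two columns, so $\lambda=\rho b$ for some nonzero $\rho\in R^\pm$. Since $R^\pm$ is a domain, $b$ also annihilates the third column.

The coefficient of $T$ in this relation, and the $q$-th power of the coefficient of $T^{-1}$, give
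$$\varepsilon(t+t^q)\beta'=\pi_0\,t\,\beta,\qquad \varepsilon(t+t^q)^q\beta=\pi_1'\,t^{q^2}\beta'. \tag{7}$$
Multiplying these two equations and cancelling $\beta\beta'$ contradicts (5). ∎

**Remark.** For $q>2$, condition (5) can be replaced by a closed-form choice. Taking norms to $K$ in (7) gives $\mathrm N_{E/K}(\pi_0)=\mathrm N_{E/K}(\pi_1)$, that is, $\mathrm N_{L/K}\bigl(\omega/(1-\omega)\bigr)=1$. So one may take $\varepsilon=1$ and $\omega=\zeta/(1+\zeta)$, where $\zeta$ generates $L^*$.

## 7. Long linear MRD codes

We use two known facts.

* The matrix whose columns are an $\mathbb F_q$-basis of a maximum $h$-scattered subspace of $V(r,q^n)$ generates an $\mathbb F_{q^n}$-linear MRD code with parameters $[rn/(h+1),\,r,\,n-h]$. See [12] and [9, Proposition 2.3].
* The dual of this code is an $\mathbb F_{q^n}$-linear MRD code of minimum distance $h+2$ [8].

**Corollary D.** *Let $3\le\delta\le n-1$ and $k=\min\{\delta-1,\ n-\delta+1\}$, and suppose that $n\mid kN$. For every $q$, an $\mathbb F_{q^n}$-linear MRD code of length $N$ and minimum rank distance $\delta$ exists if $N\ge k^2(k-1)\,n$. When $k=3$, it exists if $N\ge2n$.*

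*Proof.* Apply Theorem A or Theorem B with $h=k-1$ and $r=kN/n$. Take the associated code if $k=n-\delta+1$, and its dual otherwise. ∎

For $N\ge n$, the condition $n\mid kN$ is necessary, because such a code has dimension $N(n-\delta+1)/n$. For fixed $\delta$, our length threshold is linear in $n$. The previous threshold [9],
$$N\ge \frac{n}{\gcd(n,\delta-1)}\bigl((n-\delta)(\delta-2)+1\bigr),$$
is quadratic in $n$.
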